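\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\En{\mathcal{E}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Optimal Low Rank Estimation of Similarities on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric kernel $S_\ast$ on the vertices of a weighted graph is observed with noise at $n$ random pairs of vertices. It has rank at most $r$ and Sobolev norm at most $\rho$ with respect to a power of the Laplacian, whose eigenvalues are $\lambda_1\le\dots\le\lambda_m$. We construct an adaptive estimator, computed by convex programming, with squared $L_2$-error of the order $\min_l[(r\wedge l)l/n+\rho^2/\lambda_{l+1}]$. The bound has no logarithmic factors and needs no assumption on coherence, on the spectrum or on the sample size. Truncated at $1$, it is the minimax rate on every vertex-transitive graph, for all $n,r,\rho$. On other graphs it can be far from optimal, and we give a formula that determines the minimax risk on every weighted graph up to a power of $\log(2r)$.
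\end{abstract}

\section{Introduction}

Let $V$ be a set of $m$ vertices joined by edges with symmetric weights $a(u,v)\ge0$, and let $\Delta f(u)=\sum_v a(u,v)(f(u)-f(v))$ be the Laplacian. We observe $n$ independent copies $(X_j,X_j',Y_j)$ of a triple $(X,X',Y)$, where $X,X'$ are independent with the uniform distribution $\Pi$ on $V$ and $|Y|\le1$. In the main example, $Y=\pm1$ records whether two vertices are similar. The problem is to estimate the kernel
$$S_\ast(u,v)=\EE(Y\mid X=u,X'=v),$$
which is assumed to be symmetric, when it has low rank and is smooth on the graph.

For functions on $V$, the norm $\|\cdot\|$ and the inner product are those of $L_2(\Pi)$. A kernel is identified with its integral operator in $L_2(\Pi)$, and $\|S\|_1,\|S\|_2,\|S\|$ are the nuclear, Hilbert--Schmidt and operator norms. Thus $\|S\|_2=\|S\|_{L_2(\Pi^2)}$. We write $\preceq$ for the positive semidefinite order and $[S]$ for the pointwise truncation of $S$ to $[-1,1]$. Put $\En(f)=\langle\Delta f,f\rangle$. If $K(u,v)=\langle\Phi_u,\Phi_v\rangle$ for Euclidean vectors $\Phi_u$, then
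\begin{equation}\label{energy}
\En(f)=\frac1{2m}\sum_{u,v}a(u,v)(f(u)-f(v))^2,\qquad
\tr(\Delta K)=\frac1{2m}\sum_{u,v}a(u,v)|\Phi_u-\Phi_v|^2 .
\end{equation}
The letters $C,c$ denote positive absolute constants, and $C_p,c_p$ depend only on $p$.

Smoothness is measured by $\|W^{1/2}S\|_2$, where $W=\Delta^p$. We take $p\ge1$. Nothing is lost: for $p<1$, $\Delta^p$ is a multiple of $\int_0^\infty(I-e^{-s\Delta})s^{-1-p}ds$, hence itself the Laplacian of a weighted graph with the same symmetries. Let $0=\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $W$, with orthonormal eigenfunctions $\phi_k$, and set $\lambda_{m+1}=\infty$, $\rho^2/0=\infty$. Let $P_l$ be the projector onto the span of $\phi_1,\dots,\phi_l$, and let $\mathcal S_l$ be the space of symmetric kernels with $S=P_lSP_l$. For $1\le r\le m$ and $\rho>0$, the minimax risk is
$$\mathcal R_n(r,\rho)=\inf_{\hat S}\ \sup\Bigl\{\EE\|\hat S-S_\ast\|_2^2:\ \rank(S_\ast)\le r,\ \|W^{1/2}S_\ast\|_2\le\rho\Bigr\}.$$
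All our lower bounds use only labels $Y=\pm1$.

Given a subsample $I$ of size $N$ and $1\le l\le m$, we will use the estimator
\begin{equation}\label{est}
\hat S_{l,I}=\mathop{\rm argmin}_{S\in\mathcal S_l}\Bigl[\|S\|_2^2-\frac2N\sum_{j\in I}\bigl(Y_jS(X_j,X_j')\wedge5\bigr)+200\sqrt{\frac lN}\,\|S\|_1\Bigr].
\end{equation}
The objective is strictly convex. Without the cap at $5$, it is the linearized least squares criterion of Koltchinskii, Lounici and Tsybakov (2011). The cap allows the proof to discard $O(l)$ observations, which the estimator never has to identify.

We now recall what is known. Koltchinskii and Rangel (2012) minimized the uncapped criterion with a nuclear norm penalty and the additional penalty $\bar\eps\|W^{1/2}S\|_2^2$. Let $P_L$ be the projector onto the range of $S_\ast$, and let $r=\rank(S_\ast)$. Their bound involves a nondecreasing \emph{coherence function} $\bar\varphi$ with $\bar\varphi(k)\ge\tr(P_kP_L)\vee(rk/m)$ for $k\le m$, and a quantity $t_{n,m}\ge t+\log(2m)$.

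\begin{theorem}[Koltchinskii and Rangel (2012)]\label{KR}
Suppose that $n\ge mt_{n,m}$ and that the spectrum of $W$ satisfies certain growth conditions, including $\sum_{k\ge s}\lambda_k^{-1}\lesssim s/\lambda_s$. If $\bar\eps\in[\lambda_s^{-1},\lambda_{s-1}^{-1}]$, then with probability at least $1-e^{-t}$ the squared error of their estimator is at most
$$C_1\frac{\bar\varphi(s)\,m\,t_{n,m}}n+\bar\eps\,\|W^{1/2}S_\ast\|_2^2+C_1\mu\Bigl(\frac{mt_{n,m}}n\Bigr)^2 .$$
Here $\mu$ is the largest diagonal entry of the matrix $P_L$, and $C_1$ depends on the growth conditions.
\end{theorem}

In a sequel, Koltchinskii and Rangel (2013) identified the natural rate
\begin{equation}\label{theta}
\theta_n(r,\rho)=1\wedge\min_{1\le l\le m}\Bigl[\frac{(r\wedge l)l}n+\frac{\rho^2}{\lambda_{l+1}}\Bigr].
\end{equation}
They attained it up to logarithmic factors by a computationally intractable method, and by a convex method under a low coherence assumption. With $Q=\max_k\|\phi_k\|_\infty^2$, they also proved a lower bound of the order
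\begin{equation}\label{KRlow}
\max_l\Bigl[\frac{(r\wedge l)l}n\wedge\frac{\rho^2}{\lambda_l}\wedge\frac{r\wedge l}{Q^2\,l\log m}\Bigr],
\end{equation}
and a variant for sparse eigenfunctions. They remarked that the third terms of these bounds are probably not final. To our knowledge, these are the best available results for the problem.

In ordinary matrix completion, the logarithmic factor was removed by Klopp (2015) and by Liu and Weng (2024). Recent guarantees with side information, such as those of Wang et al.\ (2025) and Yang and Ma (2026), assume incoherence. Koltchinskii, Lounici and Tsybakov (2015) obtained rates of the form (\ref{theta}) for Gaussian covariance functions, by projection, nuclear norm penalization and sample splitting. We follow that outline. The new difficulty is that the design variables $\phi_i(X)\phi_k(X')$ admit no uniform control beyond their second moments.

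Our aim is to attain (\ref{theta}) by convex programming, with no logarithms and no additional assumptions, and then to find out when it is the minimax rate and what replaces it otherwise.

\section{Main Results}

Fix an integer $t\ge1$. If $n<4t$, set $\hat S=0$. Otherwise, form $2t$ disjoint blocks of $\lfloor n/(4t)\rfloor$ observations, and keep the remaining $n'\ge n/2$ observations for validation. Compute $\hat S_{l,I}$ for each $l\le m$ and each union $I$ of $t$ blocks; such a union has size $N\ge n/8$. Let $\hat S$ be the truncated kernel $[\hat S_{l,I}]$ that minimizes
$$\sum_{j\ {\rm in\ validation}}\bigl(Y_j-[\hat S_{l,I}](X_j,X_j')\bigr)^2+20\,l .$$
The procedure uses neither $r$ nor $\rho$.

\begin{theorem}\label{main}
With probability at least $1-e^{-t}$, and also in expectation,
\begin{equation}\label{oracle}
\|\hat S-S_\ast\|_2^2\le C\min_{1\le l\le m}\inf_{S\in\mathcal S_l}\Bigl[\|S-S_\ast\|_2^2+\frac{(\rank(S)\vee1)\,l}n\Bigr]+C\frac tn .
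\end{equation}
In particular, if $\rank(S_\ast)\le r$ and $\|W^{1/2}S_\ast\|_2\le\rho$, then, in the same two senses,
\begin{equation}\label{rate}
\|\hat S-S_\ast\|_2^2\le C\Bigl(\theta_n(r,\rho)+\frac tn\Bigr).
\end{equation}
This holds for an arbitrary positive semidefinite $W$.
\end{theorem}

{\bf Remarks}. Take $l=s-1$ in (\ref{theta}). Since $\bar\varphi(s)m\ge r(s-1)$, bound (\ref{rate}) is never larger than the bound of Theorem \ref{KR}, up to a constant. The gain can be of the order $m\log m$, because smoothness itself forces $\bar\varphi$ to be large. Indeed, if $\|W^{1/2}S_\ast\|_2^2/\lambda_s\le\|S_\ast\|_2^2/2$, then
$$\tfrac12\|S_\ast\|_2^2\le\|P_{s-1}S_\ast\|_2^2\le\tr(P_{s-1}P_L)\|S_\ast\|_2^2,$$
so $\bar\varphi(s)\ge1/2$. Hence the bound of Theorem \ref{KR} is always at least of the order $(mt_{n,m}/n)\wedge\|S_\ast\|_2^2$, whereas (\ref{rate}) can be small with $n\ll m$.

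The procedure solves at most $4^tm$ convex programs. Its cost is thus polynomial in $n$, $m$ and the inverse failure probability, and $t=1$ suffices for the bound in expectation. With single blocks in place of their unions, only $2tm$ programs are needed, and the term $(r\wedge l)l/n$ is multiplied by $t$. This still improves on Theorem \ref{KR}.

Call the graph \emph{vertex-transitive} if the permutations of $V$ that preserve the weights act transitively. All Cayley graphs have this property. For such graphs the third term of (\ref{KRlow}) can be dropped altogether.

\begin{theorem}\label{trans}
On every vertex-transitive graph, for all $n,r,\rho$,
$$c_p\,\theta_n(r,\rho)\le\mathcal R_n(r,\rho)\le C\,\theta_n(r,\rho).$$
\end{theorem}

Optimizing over $l$ gives the following.

\begin{corollary}
Suppose that $\lambda_k\asymp k^{2\beta}$ for $2\le k\le m$ and some $\beta>0$. Then, for $t=1$, the risk of $\hat S$ is at most of the order
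$$\biggl[\Bigl(\frac{\rho^{1/\beta}r}n\Bigr)^{\frac{2\beta}{2\beta+1}}\wedge\Bigl(\frac{\rho^{2/\beta}}n\Bigr)^{\frac\beta{\beta+1}}\wedge\frac{rm}n\wedge1\biggr]\vee\frac1n .$$
If the graph is vertex-transitive, this is the order of $\mathcal R_n(r,\rho)$.
\end{corollary}

On a general graph, an eigenfunction may be concentrated on a set too small to matter for a bounded kernel. We therefore count eigenvalues in a way that discounts localization. For $\kappa>0$ and $x\ge1$, let
\begin{equation}\label{M}
M_\kappa(x)=\max_{0\preceq K\preceq I}\Bigl[\int\bigl(K(u,u)\wedge x\bigr)\Pi(du)-\frac{\tr(\Delta K)}\kappa\Bigr].
\end{equation}
This is the value of a semidefinite program. It is continuous and nondecreasing in $x$, and $M_\kappa(1)=1$. Define
$$d_\kappa=\max_{1\le x\le n}\bigl(r\wedge M_\kappa(x)\bigr)M_\kappa(n/x),\qquad
\vartheta_n(r,\rho)=\inf_{\kappa>0}\Bigl[\frac{d_\kappa}n+\frac{\rho^2}{\kappa^p}\Bigr].$$

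\begin{theorem}\label{all}
On every weighted graph, for all $n,r,\rho$,
$$\frac{c_p}{\log^p(2r)}\,\vartheta_n(r,\rho)\le\mathcal R_n(r,\rho)\le C_p\log(2r)\,\vartheta_n(r,\rho).$$
\end{theorem}

{\bf Remarks}. For bounded rank, this gives the minimax risk on every graph up to constants. The upper bound is attained by a single convex program like (\ref{est}), over a space that depends on $r$ and $\rho$.

Consider $n$ disjoint cliques $V_i$ with $\pi_i=\Pi(V_i)\asymp i^{-2}$, and let $2\le r\le n^{1/4}$. As $\kappa\to0$, $M_\kappa(x)\to\sum_i(1\wedge x\pi_i)\le C\sqrt x$. Hence $\vartheta_n\le Cn^{-1/2}$ for small $\rho$, while $\theta_n=1$. So Theorem \ref{trans} fails without transitivity. Next, take the kernels that are constant on each $V_i\times V_j$ and vanish there if $i\wedge j>r/2$. For them, Assouad's lemma gives
$$\mathcal R_n\ge c\sum_{i\le r/2}\ \sum_{j\ge i}\bigl(n^{-1}\wedge\pi_i\pi_j\bigr)\ge c\,n^{-1/2}\log r .$$
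Thus the logarithm in the upper bound of Theorem \ref{all} is necessary. We do not know whether the one in the lower bound is, and we have no constant-factor formula for unbounded rank on general graphs.

\section{Proofs}

{\bf Proof of Theorem \ref{main}}. The noncommutative Bernstein inequality is replaced by the following lemma. It is known that removing part of a sparse random graph restores its spectral concentration (Feige and Ofek (2005), Le, Levina and Vershynin (2017)). The lemma is a statement of this kind for arbitrary random matrices. Its proof uses the barrier method of Batson, Spielman and Srivastava (2012), randomized as in Srivastava and Vershynin (2013), with the potential of Allen-Zhu, Liao and Orecchia (2015).

\begin{lemma}\label{trim}
Let $Z,Z_1,\dots,Z_N$ be i.i.d.\ symmetric $l\times l$ matrices with $\EE\langle Zx,y\rangle^2\le1$ for all unit vectors $x,y$. There exist $w_j=w_j(Z_1,\dots,Z_j)\in\{0,1\}$ such that
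$$\PP\{w_j=0\}\le\frac{32\,l}N,\qquad\EE\Bigl\|\frac1N\sum_{j=1}^Nw_jZ_j-\EE Z\Bigr\|\le12\sqrt{\frac lN}.$$
\end{lemma}

{\bf Proof}. Replace $Z$ by ${\rm diag}(Z,-Z)$, of size $d=2l$. The hypothesis is preserved, and the operator norm becomes the largest eigenvalue. Expanding in eigenvectors, we see that the hypothesis implies
\begin{equation}\label{weak}
\EE\tr(B_1ZB_2Z)\le\tr(B_1)\tr(B_2),\qquad B_1,B_2\succeq0 .
\end{equation}
For symmetric $M$, let
$$F(M)=\min_{u>\lambda_{\max}(M)}\bigl[u+N\tr(uI-M)^{-1}\bigr].$$
Then $F(M)\ge\lambda_{\max}(M)$ and $F(0)=2\sqrt{Nd}$. At the minimizer, $G=(uI-M)^{-1}$ satisfies $N\tr G^2=1$, so $\tr G\le\sqrt{d/N}$.

Start with $M_0=0$. At step $j$, let $u,G$ correspond to $M_{j-1}$, and let $\EE',\PP'$ be conditional on $Z_1,\dots,Z_{j-1}$. Put $w_j=1$ if $\|G^{1/2}Z_jG^{1/2}\|\le1/4$ and $w_j=0$ otherwise, and set
$$D_j=w_jZ_j-\EE'w_jZ_j,\qquad M_j=M_{j-1}+D_j .$$
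By (\ref{weak}), $\PP'\{w_j=0\}\le16\,\EE'\tr(GZ_jGZ_j)\le16d/N$.

The matrix $R=G^{1/2}D_jG^{1/2}$ has norm at most $1/2$. Therefore $u>\lambda_{\max}(M_j)$ and $(I-R)^{-1}\preceq I+R+2R^2$, which gives
$$F(M_j)\le F(M_{j-1})+N\tr(G^2D_j)+2N\tr(G^2D_jGD_j).$$
Conditionally, $D_j$ is centered and satisfies (\ref{weak}). Hence
$$\EE'F(M_j)\le F(M_{j-1})+2\sqrt{d/N},$$
and so $\EE\lambda_{\max}(M_N)\le4\sqrt{Nd}$. Finally, by the Cauchy--Schwarz inequality, $\|\EE'(1-w_j)Z_j\|\le4\sqrt{d/N}$. It remains to note that $8\sqrt2\le12$. \qed

We analyze (\ref{est}) in a more general form, needed later. Let $\mathcal M$ be a linear space of symmetric kernels, and let $S\mapsto A_S$ be a linear isometry of $(\mathcal M,\|\cdot\|_2)$ into the symmetric $l\times l$ matrices. Write $\EE_N$ for the mean over a sample of size $N$, and $S$ for $S(X,X')$. Let $\tilde S$ minimize over $\mathcal M$ the function
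$$L(S)=\|S\|_2^2-2\EE_N(YS\wedge5)+\eps\|A_S\|_1,\qquad\eps=200\sqrt{l/N}.$$

\begin{proposition}\label{core}
Fix $S_0\in\mathcal M$. Let $b=\|S_0-S_\ast\|_2$, $k=\rank(A_{S_0})\vee1$ and $\delta_0^2=b^2+kl/N$. Let $f_0=(YS_0\wedge5)-YS_\ast$ and $\zeta=(\EE-\EE_N)f_0$. If $C\delta_0\le\delta\le2$, then
\begin{equation}\label{tail}
\PP\bigl\{\|\tilde S-S_0\|_2>\delta,\ \zeta\le\delta^2/10\bigr\}\le e^{-cN\delta^2}.
\end{equation}
Moreover, $\EE\|[\tilde S]-S_\ast\|_2^2\le C\delta_0^2$.
\end{proposition}

{\bf Proof}. Let $\mathcal B=\{H\in\mathcal M:\|H\|_2\le\delta,\ \eps\|A_H\|_1\le\delta^2\}$. For $H\in\mathcal B$, put
$$f_H=(Y(S_0+H)\wedge5)-YS_\ast,\qquad g_H=Y(S_0+H-S_\ast).$$
Since $|YS_\ast|\le1$ and $(z-4)_+\le z^2/16$,
\begin{equation}\label{fg}
f_H\le6,\qquad|f_H|\le|g_H|,\qquad0\le g_H-f_H\le g_H^2/16 .
\end{equation}
Also $\EE g_H^2\le(b+\delta)^2$. We first bound $\Omega=\sup_{H\in\mathcal B}(\EE_N-\EE)f_H$.

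Let $\Psi(u,v)$ be the matrix in the range of the isometry such that $S(u,v)=\langle\Psi(u,v),A_S\rangle$ for all $S\in\mathcal M$. For unit vectors $x,y$, the kernel $\langle\Psi x,y\rangle$ belongs to $\mathcal M$ and has norm at most $1$. So Lemma \ref{trim} applies to $Z=Y\Psi(X,X')$. The inequality $z\wedge5\le wz+5(1-w)$ gives
$$f_H\le wYH+g_0+(1-w)(6+|g_0|).$$
By (\ref{fg}), $\EE f_H\ge\langle\EE Z,A_H\rangle+\EE g_0-(b+\delta)^2/16$. Consequently,
$$\Omega\le\frac{\delta^2}\eps\|\EE_N(wZ)-\EE Z\|+(\EE_N-\EE)g_0+\EE_N\bigl[(1-w)(6+|g_0|)\bigr]+\frac{(b+\delta)^2}{16}.$$
Taking expectations, and using that $\delta/\delta_0$ is large,
$$\EE\Omega\le0.06\,\delta^2+\frac{192\,l}N+b\sqrt{\frac{32\,l}N}+\frac{(b+\delta)^2}{16}\le\frac{\delta^2}8 .$$

We use Theorem 2.3 of Bousquet (2002). It implies that if centered functions are bounded \emph{from above} by $U$ and have variances at most $\sigma^2$, then the supremum $\Omega$ of their empirical means satisfies
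$$\Omega\le2\EE\Omega+\sigma\sqrt{2x/N}+4Ux/(3N)$$
with probability at least $1-e^{-x}$. By (\ref{fg}), we may take $U=10$ and $\sigma=2\delta$. Thus $\Omega\le0.3\,\delta^2$ with probability at least $1-e^{-cN\delta^2}$.

Again by (\ref{fg}), $\EE_N(f_H-f_0)\le\Omega+\zeta+\langle S_\ast,H\rangle+b^2/16$. Split $A_H$ into its compression to the null space of $A_{S_0}$ and a remainder of rank at most $2k$. This gives the standard inequality
$$\|A_{S_0}+A_H\|_1-\|A_{S_0}\|_1\ge\|A_H\|_1-2\sqrt{2k}\,\|H\|_2 .$$
Therefore
$$L(S_0+H)-L(S_0)\ge\|H\|_2^2+\eps\|A_H\|_1-2\Omega-2\zeta-2b\delta-b^2/8-2\sqrt{2k}\,\eps\delta .$$
On the boundary of $\mathcal B$, the first two terms add up to at least $\delta^2$. The last three are at most $C\delta_0\delta$ in total. So, if $\Omega\le0.3\,\delta^2$ and $\zeta\le\delta^2/10$, the right hand side is positive on the boundary. By convexity $\tilde S-S_0\in\mathcal B$, which proves (\ref{tail}).

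Integrating (\ref{tail}) in $\delta^2$ yields
$$\EE\bigl(4\wedge\|\tilde S-S_0\|_2^2\bigr)\le C\delta_0^2+C/N+10\,\EE\zeta_+ ,$$
and $\EE\zeta_+\le b/\sqrt N\le\delta_0^2$. Since $\|[\tilde S]-S_\ast\|_2\le2\wedge(b+\|\tilde S-S_0\|_2)$, the last claim follows. \qed

We return to the theorem, which is trivial for $n<4t$. Fix $l$ and $S_0\in\mathcal S_l$. Apply Proposition \ref{core} with $\mathcal M=\mathcal S_l$, where $A_S$ is the matrix of $S$ in the basis $\phi_1,\dots,\phi_l$. Write $e_{l,I}=\|[\hat S_{l,I}]-S_\ast\|_2^2$. Then $\EE e_{l,I}\le C\delta_0^2$ for each $I$.

For the deviation bound we argue as for a median of means. By Chebyshev's inequality, the mean of $f_0$ over a block is below $\EE f_0-6b\sqrt{t/N}$ with probability at most $1/36$. Hence, with probability at least $1-4^t36^{-t}\ge1-e^{-t}/3$, there are $t$ blocks for which this does not happen. Their union has $\zeta\le3(b^2+t/N)$. Now take $\delta^2=C(\delta_0^2+t/N)$ and use (\ref{tail}) for each of the at most $4^t$ unions (if $\delta>2$, there is nothing to prove). We obtain
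$$\min_Ie_{l,I}\le C(\delta_0^2+t/n)\quad\mbox{with probability at least }1-2e^{-t}/3 .$$

Next, condition on the blocks. The function $h_{l,I}=(Y-[\hat S_{l,I}])^2-(Y-S_\ast)^2$ is bounded by $4$, has mean $e_{l,I}$ and has second moment at most $16e_{l,I}$. Apply Bernstein's inequality on the validation sample, and note that $\sum_{l,I}e^{-l-2t}\le1$. With probability at least $1-2e^{-x}$, for all $l,I$,
$$|\EE_{n'}h_{l,I}-e_{l,I}|\le e_{l,I}/2+20(l+2t+x)/n' .$$
On this event, the selection rule gives
$$\|\hat S-S_\ast\|_2^2\le3e_{l,I}+80(l+2t+x)/n'\quad\mbox{for all }l,I .$$
Taking $x=t+2$, or integrating in $x$, proves the two forms of (\ref{oracle}).

For (\ref{rate}), take $S=P_lS_\ast P_l$. Its rank is at most $r\wedge l$, and
$$\|S-S_\ast\|_2^2\le2\|(I-P_l)S_\ast\|_2^2\le2\rho^2/\lambda_{l+1}.$$
The error never exceeds $4$, which accounts for the truncation in (\ref{theta}). Finally, for the variant with single blocks, apply Markov's inequality to $\EE e_{l,I}\le C\delta_0^2$ in each of the $2t$ independent blocks. \qed

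{\bf Proof of Theorem \ref{trans}}. The upper bound is Theorem \ref{main} with $t=1$. The lower bound rests on two lemmas that hold on every graph. The first builds bounded kernels from functions with disjoint supports. The disjointness is what avoids a union bound over the entries.

\begin{lemma}\label{fano}
Let $g_1,\dots,g_k:V\to[0,1]$ have disjoint supports, with $\|g_i\|^2=\alpha>0$ and $\En(g_i)\le\kappa\alpha$. Suppose that either (i) $2k\le r$, or (ii) $k=1$ and $g_1\equiv1$. Let $0\preceq K\preceq I$ satisfy $\max_uK(u,u)\le y$, $\tr K=\nu>0$ and $\tr(\Delta K)\le\kappa\nu$. Then
$$\mathcal R_n(r,\rho)\ge c_p\Bigl(\frac{k\nu}n\wedge\frac{\rho^2}{\kappa^p}\wedge\frac{k\alpha\nu}y\Bigr).$$
\end{lemma}

{\bf Proof}. Two constant kernels at distance $c/\sqrt n$ show that $\mathcal R_n\ge c/n$. So we may assume that $k\nu\ge2560$. Put $\sigma^2=k\alpha\nu/y$. Let $\gamma=(\gamma_1,\dots,\gamma_k)$ consist of independent standard Gaussian vectors in $L_2(\Pi)$, and set
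$$f_i=\bigl[y^{-1/2}K^{1/2}\gamma_i\bigr],\qquad F=\frac12\sum_{i=1}^k(f_i\otimes g_i+g_i\otimes f_i).$$
Then $|F|\le1$ pointwise and $\rank(F)\le2k$. The map $\gamma\mapsto F$ is odd and Lipschitz with constant $\sqrt{\alpha/y}$.

For a standard normal $z$ we have $\EE(z^2\wedge1)\ge1/2$, so $\nu/(2y)\le\EE\|f_i\|^2\le\nu/y$. Truncation decreases $\En$, so $\EE\En(f_i)\le\kappa\nu/y$. Since the $f_i$ are independent and centered,
$$\EE\|F\|_2^2=\frac12\sum_i\EE\bigl(\alpha\|f_i\|^2+\langle f_i,g_i\rangle^2\bigr)\in[\sigma^2/4,\sigma^2],\qquad\EE\|\Delta^{1/2}F\|_2^2\le\kappa\sigma^2 .$$
The Markov operator $T=e^{-\Delta/(64\kappa)}$ is a contraction in $L_2$ and in $L_\infty$. From $(1-e^{-s})^2\le s$ we get $\EE\|F-TFT\|_2^2\le\sigma^2/16$, and hence $\EE\|TFT\|_2^2\ge\sigma^2/16$. Also $\|W^{1/2}T\|^2\le C_p\kappa^p$.

For $0<h\le1/4$, define
$$S_\gamma=hTFT\ \mbox{ in case (i)},\qquad S_\gamma=\tfrac14(1+hTf_1)\otimes(1+hTf_1)\ \mbox{ in case (ii)}.$$
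In case (ii), the odd part of $\gamma\mapsto S_\gamma$ is $hTFT/2$. In both cases, $|S_\gamma|\le1/2$, $\rank(S_\gamma)\le r$, and $S_\gamma$ is Lipschitz in $\gamma$ with constant $\ell=h\sigma/\sqrt{k\nu}$. Moreover,
$$v:=\EE\|S_\gamma-\EE S_\gamma\|_2^2\ge h^2\sigma^2/64,\qquad\EE\|W^{1/2}S_\gamma\|_2^2\le C_p\kappa^ph^2\sigma^2 .$$
Choose $h$ so that $h^2\sigma^2$ is a small multiple, depending on $p$, of the minimum in the statement. Then $\ell^2\le1/(100n)$ and $v\ge40\ell^2$, and the event $\Lambda=\{\|W^{1/2}S_\gamma\|_2\le\rho\}$ has probability at least $1/2$.

For any fixed kernel $S'$, the Gaussian Poincar\'e inequality gives $\EE\|S_\gamma-S'\|_2\ge\sqrt{v-\ell^2}\ge\frac34\sqrt v$. By Gaussian concentration,
\begin{equation}\label{ball}
\PP\bigl\{\|S_\gamma-S'\|_2\le\sqrt v/4\mid\Lambda\bigr\}\le2e^{-v/(8\ell^2)}.
\end{equation}
Draw $\gamma$ conditionally on $\Lambda$. Compare two models for the labels $Y_j=\pm1$: in the first the regression function is $S_\gamma$, and in the second it is $\EE S_\gamma$, independently of $\gamma$. Bounding Kullback--Leibler divergence by $\chi^2$-divergence, we see that the divergence of the first joint law from the second is at most $\frac43n\cdot2v\le3nv$. In the second model, the event that a given estimator is within $\sqrt v/4$ of $S_\gamma$ obeys (\ref{ball}). By the data processing form of Fano's inequality, its probability in the first model is at most
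$$\frac{3nv+\log2}{v/(8\ell^2)-\log2}\le\frac12,$$
because $v/\ell^2\ge50nv+20$. Hence $\mathcal R_n\ge v/32$. \qed

The second lemma produces disjoint supports. Keeping the largest of several random functions is a device from the proofs of higher order Cheeger inequalities; see Louis, Raghavendra, Tetali and Vempala (2012), and also Lee, Oveis Gharan and Trevisan (2014).

\begin{lemma}\label{sep}
Let $k\ge1$ be an integer, and let $\xi:V\to[0,1]$ be a random function with $\PP\{\xi(v)>0\}\le1/(2k)$ for all $v$. Suppose that
$$\EE\|\xi\|^2=\alpha>0,\qquad\EE\|\xi\|^4\le\Gamma\alpha^2,\qquad\EE\En(\xi)\le\kappa\alpha .$$
Then there are $k'\in[k/(32\Gamma),k]$ functions $g_i:V\to[0,1]$ with disjoint supports such that $\|g_i\|^2=\alpha/4$ and $\En(g_i)\le256\,\Gamma\kappa\alpha$.
\end{lemma}

{\bf Proof}. Take independent copies $\xi_1,\dots,\xi_k$ and put $g_i=(\xi_i-\max_{j\ne i}\xi_j)_+$, with $\max\emptyset=0$. The supports are disjoint. With probability at least $1/2$, independently of $\xi_i$, all the other copies vanish at a given $v$. So $\EE\|g_i\|^2\ge\alpha/2$. Since $g_i\le\xi_i$, the Paley--Zygmund inequality gives
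$$\PP\{\|g_i\|^2\ge\alpha/4\}\ge1/(16\Gamma).$$
For any $u,v$, at most two of the differences $g_i(u)-g_i(v)$ are nonzero, and each is at most $2\max_j|\xi_j(u)-\xi_j(v)|$ in absolute value. Thus $\sum_i\En(g_i)\le8\sum_j\En(\xi_j)$, and $\EE\En(g_i)\le8\kappa\alpha$ by symmetry. By Markov's inequality, each $i$ satisfies both $\|g_i\|^2\ge\alpha/4$ and $\En(g_i)\le256\,\Gamma\kappa\alpha$ with probability at least $1/(32\Gamma)$. Fix a realization with at least $k/(32\Gamma)$ such indices, and scale these functions down. \qed

Let $\theta=\theta_n(r,\rho)$ and $\kappa^p=2\rho^2/\theta$. Let $P$ and $P'$ be the spectral projectors of $\Delta$ for $[0,\kappa]$ and $[0,4\kappa]$, of ranks $l$ and $l'$. Since $\rho^2/\lambda_{l+1}<\theta/2$, we have
\begin{equation}\label{half}
(r\wedge l)l/n\ge\theta/2 .
\end{equation}
By transitivity, $P(u,u)=l$ and $P'(u,u)=l'$ for all $u$. Fix a vertex $o$ and define
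$$B(u,v)=P(u,v)^2/l,\qquad\psi=B(o,\cdot),\qquad q=\|\psi\|^2=\|B\|_2^2 .$$
Note that $\psi\ge0$ and $\int\psi\,d\Pi=1$. We will find about $r\wedge q$ smooth functions with disjoint supports. This may be far fewer than $r\wedge l$, but then $l'$ is correspondingly larger than $l$.

\emph{Step 1: the trade-off.} By Schur's product theorem, $B\succeq0$, and $\tr B=l$. Since $l-B(u,v)\le2(l-P(u,v))$, formula (\ref{energy}) gives $\tr(\Delta B)\le2\tr(\Delta P)\le2\kappa l$. Hence $\tr((I-P')B)\le l/2$, and $l/2\le\tr(P'B)\le\sqrt{l'q}$. Together with $l'\ge l$, this yields
\begin{equation}\label{trade}
(r\wedge q)\,l'\ge(r\wedge l)\,l/4 .
\end{equation}

\emph{Step 2: $\psi$ is smooth.} Let $f=P(o,\cdot)$, and let $P^{\circ3}\succeq0$ be the entrywise cube of $P$. We use the Stroock--Varopoulos inequality $(s^2-s'^2)^2\le\frac43(s-s')(s^3-s'^3)$, then transitivity, and then $\Delta P\preceq\kappa P$:
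$$\En(f^2)\le\tfrac43\langle\Delta f,f^3\rangle=\tfrac43\tr(\Delta P\,P^{\circ3})\le\tfrac43\kappa\tr(P\,P^{\circ3})=\tfrac43\kappa\|f^2\|^2 .$$
That is, $\En(\psi)\le\frac43\kappa q$.

\emph{Step 3: a plateau.} We truncate dyadically, as in Bakry, Coulhon, Ledoux and Saloff-Coste (1995). For $j\ge0$, put $s_j=2^jq/4$ and $h_j=1\wedge(\psi/s_j-1)_+$. Along an edge, the absolute increments of the functions $s_jh_j$ add up to at most that of $\psi$. So $\sum_js_j^2\En(h_j)\le\En(\psi)$. Also
$$\sum_js_j^2\,\Pi\{h_j>0\}\le\frac43q,\qquad\sum_js_j^2\,\Pi\{h_j=1\}\ge\frac1{16}\int_{\{\psi\ge q/2\}}\psi^2d\Pi\ge\frac q{32}.$$
Therefore some nonzero $h=h_j$ satisfies
$$\En(h)/\kappa+\Pi\{h>0\}\le86\,\Pi\{h=1\}.$$
By Markov's inequality, $\pi:=\Pi\{h>0\}\le4/q$.

\emph{Step 4: random translates.} Let $k=\lfloor(r/2)\wedge(q/8)\rfloor$, and suppose first that $k\ge1$. Then $J=\lfloor1/(2k\pi)\rfloor\ge1$ and $1/(4k)\le J\pi\le1/(2k)$. Let $\xi$ be the maximum of $J$ translates of $h$ by independent uniformly distributed automorphisms. Then
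$$\PP\{\xi(v)>0\}\le J\pi,\qquad\|\xi\|^2\le J\pi,\qquad\En(\xi)\le J\En(h)\le86\kappa J\pi,$$
and $\EE\|\xi\|^2\ge1-(1-\pi/86)^J\ge J\pi/172$. Lemma \ref{sep} applies with an absolute $\Gamma$. It gives $k'$ functions with disjoint supports, where $c(r\wedge q)\le k'\le r/2$, $\|g_i\|^2\ge c/k'$ and $\En(g_i)\le C\kappa\|g_i\|^2$. If $k=0$, then $r\wedge q<8$, and we use the single function $g_1\equiv1$ instead.

In either case, Lemma \ref{fano} with $K=P'$, $y=\nu=l'$ and $C\kappa$ in place of $\kappa$ gives
$$\mathcal R_n\ge c_p\Bigl(\frac{(r\wedge q)l'}n\wedge\frac{\rho^2}{\kappa^p}\wedge1\Bigr).$$
By (\ref{half}) and (\ref{trade}), this is at least $c_p\theta$. \qed

{\bf Proof of Theorem \ref{all}}. \emph{Lower bound.} Write $\vartheta=\vartheta_n(r,\rho)$ and let $\kappa^p=2\rho^2/\vartheta$, so that $d_\kappa/n\ge\vartheta/2$. Write $M=M_\kappa$. Let $x$ attain the maximum in $d_\kappa$, and put $y=n/x$.

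Take a maximizer in (\ref{M}), represent it as a Gram kernel, and project its vectors onto the ball of radius $\sqrt x$. This multiplies the kernel on both sides by a function with values in $[0,1]$, and it does not increase (\ref{energy}). We obtain a kernel $K_1(u,v)=\langle\Phi_u,\Phi_v\rangle$ with
$$0\preceq K_1\preceq I,\qquad K_1(u,u)\le x,\qquad\nu_1:=\tr K_1\ge M(x),\qquad\tr(\Delta K_1)\le\kappa\nu_1 .$$
The last inequality holds because $M(x)\ge0$. Define $K_2$ and $\nu_2$ in the same way for $y$. If $r=1$, Lemma \ref{fano} with $g_1\equiv1$ and $K=K_2$ finishes the proof, since $y\le n$.

Let $r\ge2$ and $k=\lfloor(r/2)\wedge\nu_1\rfloor\ge1$. For a standard normal $z$, define $\tau$ by $\PP\{|z|>\tau\}=1/(2k)$. Then $1/2\le\tau\le\sqrt{2\log(2r)}$. Put $\eta(s)=1\wedge\tau(|s|-\tau)_+$. The usual bounds on Mills' ratio give $\PP\{|z|\ge\tau+1/\tau\}\ge c/k$, so $\EE\eta(z)^2\ge c/k$. For a standard Gaussian vector $\gamma$, define
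$$\Theta(b)=|b|\,\eta\bigl(\langle\gamma,b\rangle/|b|\bigr),\quad\Theta(0)=0,\qquad\xi(v)=x^{-1/2}\Theta(\Phi_v).$$
Then $0\le\xi\le1$, $\PP\{\xi(v)>0\}\le1/(2k)$ and $\alpha:=\EE\|\xi\|^2\ge c\nu_1/(kx)$. We check the two remaining hypotheses of Lemma \ref{sep}.

The function $\eta^2$ is even. Its Hermite expansion therefore shows that ${\rm Cov}(\eta^2(z),\eta^2(z'))\le\varrho^2/(2k)$ for standard normal $z,z'$ with correlation $\varrho$. Since $\|K_1\|_2^2\le\nu_1$ and $k\le\nu_1$,
$${\rm Var}\,\|\xi\|^2\le\frac{\|K_1\|_2^2}{2kx^2}\le\frac{\nu_1^2}{k^2x^2}\le C\alpha^2 .$$

The function $\Theta$ is Lipschitz. Its derivative at $b\ne0$ in a direction $e$ is almost surely
$$\eta(z)\langle b,e\rangle/|b|+\eta'(z)\langle\gamma,e_\perp\rangle,$$
where $z=\langle\gamma,b\rangle/|b|$ and $e_\perp$ is the component of $e$ orthogonal to $b$. As $\langle\gamma,e_\perp\rangle$ is independent of $z$, the second moment of the derivative is at most $(1+\tau^2)|e|^2/(2k)$. Integrating along segments and using (\ref{energy}), we get
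$$\EE\En(\xi)\le\frac{(1+\tau^2)\kappa\nu_1}{2kx}\le C\kappa\log(2r)\,\alpha .$$

Now apply Lemma \ref{sep}, and then Lemma \ref{fano} with $K=K_2$. This gives
$$\mathcal R_n\ge c_p\Bigl(\frac{k\nu_2}n\wedge\frac{\rho^2}{(\kappa\log(2r))^p}\wedge\frac{\nu_1\nu_2}{xy}\Bigr).$$
Since $xy=n$ and $\nu_1\nu_2\ge k\nu_2\ge d_\kappa/4$, the lower bound follows.

\medskip
\emph{Upper bound.} Fix $\kappa>0$. Write $M=M_\kappa$, $\lambda=(\kappa/4)^p$ and $\omega=\rho^2/\lambda+d_\kappa/n$. Since $s\wedge x=\min_{0\le D\le1}[(1-D)s+Dx]$, the minimax theorem gives
$$M(x)=\min_{D:V\to[0,1]}\Bigl[\tr(I-D-\Delta/\kappa)_++x\int D\,d\Pi\Bigr],$$
where $D$ acts by multiplication. For a minimizer $D_x$, we have $\int D_x\,d\Pi\le M(x)/x$, and $D_x+\Delta/\kappa$ has at most $2M(x)$ eigenvalues in $[0,1/2]$. The inequality $s\le\frac14+4^{p-1}s^p$, $s\ge0$, shows that
$$W/\lambda+4D_x\succeq4(D_x+\Delta/\kappa)-I .$$
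So $W/\lambda+4D_x$ has at most $2M(x)$ eigenvalues in $[0,1]$. Let $U_x$ be the span of the corresponding eigenfunctions, and let $Q_x$ be the projector onto $U_x^\perp$. Then
$$\dim U_x\le2M(x),\qquad Q_x\preceq W/\lambda+4D_x .$$
Using this on the left and then on the right, together with $|S_\ast|\le1$ and $D_y\le1$, we obtain
\begin{equation}\label{cross}
\|Q_yS_\ast\|_2^2\le\frac{\rho^2}\lambda+\frac{4M(y)}y,\qquad\|Q_yS_\ast Q_x\|_2^2\le\frac{5\rho^2}\lambda+\frac{16M(x)M(y)}{xy}.
\end{equation}

We now build a hyperbolic cross approximation. Let $k_\ast=r\wedge M(\sqrt n)$ and $J=\lceil\log_2k_\ast\rceil$. For $0\le j\le J$, choose $x_j\in[1,\sqrt n]$ with $M(x_j)=2^j\wedge k_\ast$, taking $x_J=\sqrt n$ if $M(\sqrt n)\le r$. Put $y_j=n/x_j$ and $y_{-1}=n$. Then
\begin{equation}\label{dims}
M(x_j)M(y_j)\le d_\kappa,\qquad M(n)\le d_\kappa,\qquad k_\ast^2\le d_\kappa,\qquad r\wedge M(y_J)\le k_\ast .
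\end{equation}
Let $\bar U_j=U_{x_0}+\dots+U_{x_j}$ and $\bar U_{-1}=\{0\}$. Let $R_j$ be the projector onto $\bar U_j\ominus\bar U_{j-1}$, and let $R$ be the projector onto $\bar U_J^\perp$.

Consider the space $\mathcal L_0$ of kernels $\sum_{j=0}^J(I-Q_{y_{j-1}})T_jR_j$, with arbitrary $T_j$. We have $\rank(R_0)\le2$ and $\rank(R_j)\le4M(x_{j-1})$ for $j\ge1$, so $\dim\mathcal L_0\le8(J+1)d_\kappa$. For $j\ge1$ we also have $R_j\preceq Q_{x_{j-1}}$. Hence, by (\ref{cross}) and (\ref{dims}), the squared distance from $S_\ast(I-R)=\sum_jS_\ast R_j$ to $\mathcal L_0$ is at most $16(J+1)\omega$.

Let $\mathcal L$ consist of the symmetric parts of the kernels $(I+R)T$, $T\in\mathcal L_0$. The symmetric part of $(I+R)S_\ast(I-R)$ is $S_\ast-RS_\ast R$. So the latter kernel is within squared distance $64(J+1)\omega$ of $\mathcal L$. Note that $RTR=0$ for all $T\in\mathcal L$.

To approximate $RS_\ast R$, let $P$ be the projector onto $R(U_{y_J})$. Then $R-P$ is the projector onto $(\bar U_J+U_{y_J})^\perp$, and
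$$\|RS_\ast R-PS_\ast P\|_2^2\le2\|(R-P)S_\ast R\|_2^2\le2\|Q_{y_J}S_\ast Q_{x_J}\|_2^2\le32\,\omega .$$
By (\ref{dims}), $\rank(PS_\ast P)\le2k_\ast$.

Let $\mathcal M$ be the orthogonal sum of $\mathcal L$ and the space of symmetric kernels with $S=PSP$. Put $k=\lceil k_\ast\rceil$. For $S\in\mathcal M$, list the coordinates of its $\mathcal L$-component, in an orthonormal basis, in an array $B_S$ with $k$ rows, padded with zeros. Define
$$A_S=PSP\ \oplus\ \frac1{\sqrt2}\begin{pmatrix}0&B_S\\B_S^T&0\end{pmatrix},$$
with the first block written in an orthonormal basis of the range of $P$. This is an isometry into the symmetric matrices of size
$$l=\rank(P)+k+\lceil\dim\mathcal L/k\rceil ,$$
and $kl\le C(J+1)d_\kappa$ by (\ref{dims}). We have shown that some $S_0\in\mathcal M$ satisfies $\|S_0-S_\ast\|_2^2\le C(J+1)\omega$ and $\rank(A_{S_0})\le4k$. Proposition \ref{core} with $N=n$ now gives
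$$\mathcal R_n\le C(J+1)\,\omega\le C_p\log(2r)\Bigl(\frac{d_\kappa}n+\frac{\rho^2}{\kappa^p}\Bigr).$$
Taking the infimum over $\kappa$ proves the upper bound. \qed

\end{document}
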